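\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Dini}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\anorm}[2]{\|#1\|_{\underline L^2(#2)}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Uniform Schauder estimates in quasiperiodic elliptic homogenization with arbitrary frequencies}
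\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niu, Wang, Xu and Zhuge recently proved a Lipschitz estimate, uniform in the frequency matrix $\lambda\in\R^{N\times d}$, for elliptic equations with coefficients $A(\lambda x)$, where $A$ is periodic and H\"older continuous. We strengthen this bound to a Schauder theory of every order. If $A\in C^{k,\alpha}$, the gradient of every local solution is exactly of the form $F(x,\lambda x)$, where $F$ is periodic in its second variable and $\nabla^kF$ has modulus of continuity $s^\alpha\log(1/s)$, with bounds independent of $\lambda$. The logarithm cannot be removed. The result holds for systems and for every Dini modulus, with an optimal conclusion in each case. If $A$ is analytic, then $F$ is analytic with a radius independent of $\lambda$. If the Dini condition fails, we determine the optimal uniform integrability of the gradient.
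\end{abstract}

\noindent{\bf Keywords.} quasiperiodic homogenization, Schauder estimate, Lipschitz estimate, almost periods, Whitney extension

\noindent{\bf MSC2020.} 35B27, 35B65, 35J47.

\tableofcontents

\section{Introduction}

\subsection{Motivations}
Let $d\ge2$ and $N\ge1$, and let $A$ be a uniformly elliptic matrix on the torus $\T^N=\R^N/\Z^N$. As $\lambda$ ranges over $\R^{N\times d}$, the equation
\begin{equation}\label{eq:model}
-\diver(A(\lambda x)\nabla u)=f+\diver g\qquad\text{in }B_R
\end{equation}
describes periodic media, quasiperiodic media, and media with several periodic scales in arbitrary ratios.

For one periodic scale, the uniform Lipschitz estimate is due to Avellaneda and Lin \cite{AL87}. It was extended to almost periodic coefficients with a quantitative rate in \cite{AS16}, and to finitely or infinitely many separated scales in \cite{NSX20,SXZ26}. With no restriction on $\lambda$, Niu and Zhuge obtained uniform H\"older and $W^{1,p}$ estimates \cite{NZ23,NZ24}. Niu, Wang, Xu and Zhuge \cite[Theorem 1.1]{NWXZ} then reached the endpoint: if $A$ is H\"older continuous, $p>d$ and $0<\gamma\le1$, then
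\begin{equation}\label{eq:NWXZ}
\|\nabla u\|_{L^\infty(B_{R/2})}\le C\big\{\anorm{\nabla u}{B_R}+R\|f\|_{\underline L^p(B_R)}+R^\gamma[g]_{C^{0,\gamma}(B_R)}\big\},
\end{equation}
with $C$ independent of $\lambda$ and $R$. Here $\|v\|_{\underline L^p(E)}=(\fint_E|v|^p)^{1/p}$.

The gradient oscillates together with the coefficients, so it has no modulus of continuity in $x$ that is independent of $\lambda$. For this reason \eqref{eq:NWXZ} is usually seen as the last uniform estimate available. However, it does not describe how $\nabla u$ oscillates. Formal expansions suggest that $\nabla u$ is close to a regular function of the slow variable $x$ and the phase $\lambda x$. For general $\lambda$ these expansions have no small parameter, and they meet small divisors.

We show that this description is nevertheless exact, and we find the optimal regularity of the profile, uniformly in $\lambda$. The estimate \eqref{eq:NWXZ} is the statement that the profile is bounded.

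\subsection{Assumptions and main results}
Let $\X=\R^d\times\T^N$. For $X\in\X$, let $|X|$ be the Euclidean length of a shortest representative in $\R^{d+N}$. Given $\lambda\in\R^{N\times d}$, put
\[
\pi(x)=(x,\lambda x)\in\X,\qquad |h|_\lambda=|\pi(h)|=\big(|h|^2+\dist(\lambda h,\Z^N)^2\big)^{1/2},
\]
and write $H_\lambda=H\circ\pi$ for a function $H$ on $\X$. We consider the system
\begin{equation}\label{eq:system}
-\diver(A_\lambda\nabla u)=\diver G_\lambda\qquad\text{in }B_1=B_1(0),
\end{equation}
where $u$ takes values in $\R^m$ and $G:\X\to\R^{m\times d}$. Each $A(X)$ is a linear map of $\R^{m\times d}$, not necessarily symmetric, with
\begin{equation}\label{eq:ellipticity}
\xi\cdot A(X)\xi\ge\Lambda^{-1}|\xi|^2,\qquad|A(X)\xi|\le\Lambda|\xi|\qquad\text{for all }X\in\X,\ \xi\in\R^{m\times d}.
\end{equation}
Since $\lambda$ is arbitrary, other balls reduce to $B_1$ by translation and dilation.

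A \emph{modulus} is a bounded, continuous, concave, nondecreasing function on $[0,\infty)$ which vanishes only at $0$. For a modulus $\Omega$ and an integer $k\ge0$, let
\[
\|H\|_{C^{k,\Omega}}=\sum_{i=0}^k\|\nabla^iH\|_{L^\infty(\X)}+\sup_{X\ne X'}\frac{|\nabla^kH(X)-\nabla^kH(X')|}{\Omega(|X-X'|)},
\]
where derivatives are taken in all $d+N$ variables. The letter $\omega$ always denotes a modulus normalized by $\omega(s)=1$ for $s\ge1$. If $\omega$ satisfies the Dini condition $\int_0^1\omega(\rho)\,\frac{\dd\rho}\rho<\infty$, we define
\[
\omega^*(s)=\int_0^1\min\{\omega(\rho),\omega(s)\}\,\frac{\dd\rho}\rho .
\]
This is again a modulus, and $\omega^*(s)\ge\omega(s)\ge\min\{s,1\}$ by concavity. For $0<s\le1$,
\begin{equation}\label{eq:omegastar}
\omega^*(s)=\int_0^s\omega(\rho)\,\frac{\dd\rho}\rho+\omega(s)\log\frac1s .
\end{equation}
In particular, $\omega(s)=s^\alpha$ with $0<\alpha\le1$ gives $\omega^*(s)=s^\alpha(\alpha^{-1}+\log(1/s))$.

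\begin{theorem}[Uniform Schauder estimate]\label{thm:main}
Let $k\ge0$ and let $\omega$ satisfy the Dini condition. Assume \eqref{eq:ellipticity}, $\|A\|_{C^{k,\omega}}\le L$ and $G\in C^{k,\omega}$. For every $\lambda\in\R^{N\times d}$ and every weak solution $u\in H^1(B_1;\R^m)$ of \eqref{eq:system}, there is $F:\X\to\R^{m\times d}$ such that
\[
\nabla u(x)=F(x,\lambda x)\qquad\text{in }B_{1/2}
\]
and
\begin{equation}\label{eq:main}
\|F\|_{C^{k,\omega^*}}\le C\big\{\|\nabla u\|_{L^2(B_1)}+\|G\|_{C^{k,\omega}}\big\}.
\end{equation}
The constant $C$ depends only on $d,N,m,k,\Lambda,L$ and $\omega$.

If $N\ge3$, then $\omega^*$ is optimal for every $k$ and $\omega$: any modulus $\Omega$ that can replace it satisfies $\Omega\ge c\,\omega^*$ for some $c>0$.
\end{theorem}

Theorem \ref{thm:main} contains \eqref{eq:NWXZ}. Rescale to $R=1$ and use the Newtonian potential to write $f=\diver g_1$ with $g_1\in C^{0,1-d/p}$. Take for $G$ a H\"older extension of $g-g(0)+g_1$, which depends only on $x$. Under the hypotheses of \eqref{eq:NWXZ}, we thus obtain the same sup bound and, in addition,
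\[
|\nabla u(x)-\nabla u(x')|\le C\,\omega^*\Big(\frac{|x-x'|}R+\dist\big(\lambda(x-x'),\Z^N\big)\Big)\,\mathcal E
\]
for $x,x'\in B_{R/2}$. Here $\mathcal E$ is the expression in braces in \eqref{eq:NWXZ}, $\omega(s)=s^\beta$, and $\beta$ is the least of $\gamma$, $1-d/p$ and the H\"older exponent of $A$.

\begin{corollary}\label{cor:main}
Let $A$ and $G$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] Let $\lambda_j$ be any sequence of matrices, and let $u_j$ be solutions of \eqref{eq:system} with $\lambda=\lambda_j$ that are bounded in $H^1(B_1)$. Then there is a single $F\in C^{k,\omega^*}$ such that, along a subsequence, $\nabla u_j(x)-F(x,\lambda_jx)\to0$ uniformly in $B_{1/2}$.
\item[(ii)] Let $A$ depend only on $Y\in\T^N$, and let $\diver(A(\lambda x)\nabla u)=0$ in $\R^d$ with $S=\liminf_{R\to\infty}\anorm{\nabla u}{B_R}<\infty$. Then $\nabla u(x)=F(\lambda x)$ for a function $F$ on $\T^N$ with $\|F\|_{C^{k,\omega^*}}\le CS$.
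\end{enumerate}
\end{corollary}

The next two theorems treat the two ends of the regularity scale.

\begin{theorem}[Uniform analyticity]\label{thm:analytic}
Let $A=A(Y)$ satisfy \eqref{eq:ellipticity}, and suppose that its Fourier coefficients obey $|\widehat A(n)|\le Le^{-\tau|n|}$ with $\tau>0$. There are $\tau',C>0$, depending only on $d,N,m,\Lambda,L,\tau$, with the following property. For every $\lambda$ and every weak solution of \eqref{eq:system} with $G=0$, we have $\nabla u(x)=F(x,\lambda x)$ in $B_{1/2}$, where $F(z,Y)$ is $\Z^N$-periodic in $Y$, holomorphic in
\[
\{|\re z|<1/2,\ |\im z|<\tau',\ |\im Y|<\tau'\},
\]
and bounded there by $C\|\nabla u\|_{L^2(B_1)}$.
\end{theorem}

\begin{theorem}[Arbitrary moduli]\label{thm:nonDini}
Let $\omega$ be any normalized modulus. Assume \eqref{eq:ellipticity}, $\|A\|_{C^{0,\omega}}\le L$ and $G\in C^{0,\omega}$. For every $\lambda$, every weak solution of \eqref{eq:system} and every $0<t\le1$,
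\begin{equation}\label{eq:nonDini}
|\nabla u|\le C\exp\Big(C\int_t^1\omega(s)\,\frac{\dd s}s\Big)\big\{\|\nabla u\|_{L^2(B_1)}+\|G\|_{C^{0,\omega}}\big\}
\end{equation}
in $B_{1/2}$ outside a set of measure at most $t$. Here $C$ depends only on $d,N,m,\Lambda,L$. For every $\omega$, this bound is optimal up to the values of the constants.
\end{theorem}

For example, let $\omega(s)\simeq(\log(1/s))^{-\gamma}$ near $0$, and let the expression in braces equal $1$. For large $T$, the set $\{|\nabla u|>T\}\cap B_{1/2}$ has measure at most $\exp(-c(\log T)^{1/(1-\gamma)})$ if $0<\gamma<1$, at most $\exp(-T^c)$ if $\gamma=1$, and zero if $\gamma>1$.

All our estimates are interior. We do not decide whether the logarithm in \eqref{eq:omegastar} is needed when $N\le2$.

\paragraph{Comparison with earlier work.}
The closest result is \cite{NWXZ}. Besides \eqref{eq:NWXZ}, it is shown in \cite[Lemma 6.1]{NWXZ} that for $A\in C^{k,\alpha}$ the lifted gradient of the \emph{corrector} is in $C^{k,\kappa}(\T^N)$ for every $\kappa<\alpha$. The authors note that their argument does not reach $\kappa=\alpha$. Theorem \ref{thm:main} applies to all local solutions and identifies the exact loss. For correctors, Corollary \ref{cor:main}(ii) gives the modulus $s^\alpha\log(1/s)$, and the first example in Section \ref{sec:optimal} shows that no uniform $C^{k,\alpha}$ bound holds.

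For one periodic scale, higher-order large-scale regularity goes back to \cite{AL89,MS92}, and large-scale analyticity was proved in \cite{AKS23}. Exact two-scale representations for periodic problems in the whole space appear in \cite{MB91}. Our results play the corresponding role for arbitrary $\lambda$. The first term of \eqref{eq:omegastar} is familiar from the regularity theory for Dini coefficients; see, e.g., \cite{Li17}. The second is caused by the fast variables. Continuous coefficients that are not Dini can produce unbounded gradients even without fast variables \cite{JMV09}. Theorem \ref{thm:nonDini} sharpens the uniform $L^p$ integrability that follows from \cite{NZ24} in the H\"older case to an optimal statement for every modulus.

\subsection{Proof outline}

\paragraph{Periodic approximation at most scales.}
We first need a Lipschitz estimate for systems whose constant is controlled by the Dini norm of $A$. At resolution $2^{-n}$, the field $A_\lambda$ is close to a periodic field with small periods at all but $O(n)$ dyadic scales. Approximation by periodic fields is related to the reperiodization in \cite{NZ24}. The count is the subset-sum argument of \cite[Lemma 3.1]{NWXZ}, applied to periods rather than frequencies. We conclude by the iteration of \cite{ASm16,S17}, with a nonmonotone error as in \cite[Section 2]{NWXZ}.

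\paragraph{Differences solve a larger system.}
Let $D_hu=u(\cdot+h)-u$. The pair $(u,D_hu/w)$ solves a triangular system of the same type, whose off-diagonal block is $D_{\pi(h)}A/w$. This block has bounded Dini norm when $w=\omega^*(|h|_\lambda)$, which explains the formula for $\omega^*$. Repeating the construction bounds all mixed differences of $\nabla u$. Differences along periods were used in \cite{MS92,AKS23}, and iterated differences of correctors along almost periods in \cite{AGK16}.

\paragraph{A trace theorem uniform in $\lambda$.}
The graph of $x\mapsto\lambda x$ lifts to a closed subgroup of $\R^{d+N}$. After lattice reduction, this subgroup is the product of $\R^d$ and a rectangular lattice, in coordinates whose distortion is independent of $\lambda$. Local polynomial interpolation, in the manner of Whitney \cite{W34}, then turns the difference bounds into the profile $F$ without further loss.

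\paragraph{Organization of the paper.}
Section \ref{sec:Lip} contains the Lipschitz estimate and Section \ref{sec:diff} the difference bounds. Section \ref{sec:ext} proves the trace theorem, the estimate \eqref{eq:main} and Corollary \ref{cor:main}. Sections \ref{sec:analytic} and \ref{sec:nonDini} prove the estimates in Theorems \ref{thm:analytic} and \ref{thm:nonDini}. All optimality statements are proved in Section \ref{sec:optimal}.

\section{A Lipschitz estimate for systems}\label{sec:Lip}

We call $u$ \emph{$a$-harmonic} if $\diver(a\nabla u)=0$ weakly. The \emph{$a$-harmonic replacement} of a function in a ball is the $a$-harmonic function with the same boundary values. For $A$ on $\X$, put
\[
\omega_A(s)=\sup_{|X-X'|\le s}|A(X)-A(X')|,\qquad\Dini(A)=\sum_{n\ge0}\omega_A(2^{-n}).
\]
Note that $\omega_A$ is subadditive. In this section, constants depend only on $d,N,m,\Lambda$.

\begin{proposition}\label{prop:Lip}
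Assume \eqref{eq:ellipticity} and $\Dini(A)<\infty$. For every $\lambda$ there is a nonincreasing function $W$ on $(0,1]$, with $1\le W\le C\exp(C\Dini(A))$, such that
\[
\anorm{\nabla u}{B_r(x_0)}\le C\,\frac{W(r)}{W(R)}\,\anorm{\nabla u}{B_R(x_0)}
\]
whenever $x_0\in\R^d$, $0<r\le R\le1$ and $u$ is $A_\lambda$-harmonic in $B_R(x_0)$.
\end{proposition}

The quotient form of the constant will be needed in Section \ref{sec:nonDini}.

A \emph{dyadic radius} is a number $r=2^{-j}$ with $j\ge0$ an integer. For $n\ge1$, call $r$ \emph{$n$-regular} if $r\le2^{-n}$ and, for each $1\le i\le d$, there are $p_i\in\R$ and $z_i\in\Z^N$ with
\begin{equation}\label{eq:regular}
2^{-n-1}r\le p_i\le2^{-n+1}r,\qquad|p_i\lambda e_i-z_i|\le4^{-n}.
\end{equation}
Every dyadic radius is declared $0$-regular.

\begin{lemma}\label{lem:count}
For $n\ge1$, at most $Cn$ dyadic radii fail to be $n$-regular.
\end{lemma}

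\begin{proof}
Exactly $n$ radii exceed $2^{-n}$. Fix $i$, and let $r_1<\dots<r_q$ be radii for which \eqref{eq:regular} has no solution and whose exponents have the same parity. Put $s_j=2^{-n}r_j$, so that $s_{j+1}\ge4s_j$. The sums of the $s_j$ over two distinct subsets of $\{1,\dots,q\}$ differ by a number in $[s_j/2,2s_j]$, where $j$ is the largest index at which the subsets differ. Hence the $2^q$ points $(\sum_{j\in J}s_j)\lambda e_i$, $J\subset\{1,\dots,q\}$, are $4^{-n}$-separated in $\T^N$. Thus $2^q\le C4^{nN}$ and $q\le Cn$. Sum over $i$ and the two parities.
\end{proof}

Define $E(v;r)=r^{-1}\inf_\ell\anorm{v-\ell}{B_r}$, where $\ell$ ranges over affine maps.

\begin{lemma}\label{lem:periodic}
There is $\eps_0=\eps_0(d)\in(0,1)$ with the following property. Let $a$ satisfy the bounds \eqref{eq:ellipticity} on $\R^d$ and have periods $p_1e_1,\dots,p_de_d$, where $\eps/2\le p_i\le2\eps$ and $\eps\le\eps_0$. If $v$ is $a$-harmonic in $B_{1/4}$ and $0<\theta\le1/16$, then
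\[
E(v;\theta)\le C(\theta+\eps\theta^{-1-d/2})\|\nabla v\|_{L^2(B_{1/4})}.
\]
\end{lemma}

\begin{proof}
Normalize $\|\nabla v\|_{L^2(B_{1/4})}=1$. The quotient $\delta_iv=p_i^{-1}D_{p_ie_i}v$ is $a$-harmonic in a slightly smaller ball, and its $L^2$ norm there is at most $1$. Caccioppoli's inequality bounds its gradient, so we may iterate. This gives $\|\delta^\beta v\|_{L^2(B_{1/8})}\le C$ for $1\le|\beta|\le d+2$.

Let $\bar v$ be obtained by applying to $v$, $d+2$ times, the moving average over the cell $\prod_i[0,p_i]$. The derivative of the moving average over $[0,p_i]$ is $\delta_i$. So $\partial^\beta\bar v$ is an average of translates of $\delta^\beta v$ by vectors of length $O(\eps)$. Sobolev's embedding gives $|\nabla^2\bar v|\le C$ in $B_{1/16}$. Also $\|v-\bar v\|_{L^2(B_{1/16})}\le C\eps$. Take for $\ell$ the first-order Taylor polynomial of $\bar v$ at the center.
\end{proof}

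\begin{proof}[Proof of Proposition \ref{prop:Lip}]
Put $\beta_n=\omega_A(2^{-n})+2^{-n}$, which decreases to zero. For a dyadic radius $r$, let $n(r)$ be the largest $n$ such that $r$ is $n$-regular, and set $e(r)=\beta_{n(r)}$. By Lemma \ref{lem:count},
\begin{equation}\label{eq:sum}
\sum_re(r)=\sum_{n\ge1}(\beta_{n-1}-\beta_n)\,\#\{r:n(r)<n\}\le C\sum_{n\ge0}\beta_n\le C(1+\Dini(A)).
\end{equation}

All balls below are centered at $x_0$. Let $\ell_r$ be the minimizer in $E(r):=E(u;r)$, and let $b(r)=|\nabla\ell_r|$. We claim that, for a fixed dyadic $\theta\le1/16$ and every dyadic $r\le R$,
\begin{equation}\label{eq:step}
E(\theta r)\le\tfrac12E(r)+Ce(r)S,\qquad S:=E(r)+b(r).
\end{equation}
Let $\eps=2^{-n(r)}$. If $\eps>\eps_0$, then $e(r)>\eps_0$, and \eqref{eq:step} follows from $E(\theta r)\le\theta^{-1-d/2}E(r)$.

Otherwise take $p_i,z_i$ from \eqref{eq:regular} with $n=n(r)$. Define $\lambda'$ by $\lambda'e_i=z_i/p_i$, and put
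\[
a(x_0+y)=A(x_0,\lambda x_0+\lambda'y).
\]
This field has periods $p_ie_i$. For $|y|\le r$ we have $|y|\le\eps$ and $|(\lambda-\lambda')y|\le2\sqrt d\,\eps$. Hence $|a-A_\lambda|\le Ce(r)$ in $B_r$.

Dilate so that $B_r$ becomes $B_1$, keeping the notation $E=E(r)$ and $e=e(r)$. Let $v$ be the $a$-harmonic replacement of $u$ in $B_{1/2}$. The energy estimate and Caccioppoli's inequality give $\|u-v\|_{H^1(B_{1/2})}\le CeS$. Let $\chi$ be the periodic function of mean zero for which $\ell_r+\chi$ is $a$-harmonic. The energy estimate and Poincar\'e's inequality on the cell give $\|\chi\|_{L^2(B_1)}\le C\eps S$. The function $v_1=v-\ell_r-\chi$ is $a$-harmonic, so
\[
\|\nabla v_1\|_{L^2(B_{1/4})}\le C\|v_1\|_{L^2(B_{1/2})}\le CE+CeS.
\]
Since $u=\ell_r+v_1+\chi+(u-v)$ and $\eps\le e\le C$, Lemma \ref{lem:periodic} yields $E(\theta r)\le C\theta E+C_\theta eS$. Choosing $\theta$ small proves \eqref{eq:step}.

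The map $\ell_{\theta r}-\ell_r$ is the $L^2(B_{\theta r})$ projection of $u-\ell_r$ onto affine maps. Hence $b(\theta r)\le b(r)+C_1E(r)$ for some $C_1\ge1$. For $T=b+2C_1E$, we obtain from \eqref{eq:step}
\[
T(\theta r)\le(1+C_2e(r))\,T(r).
\]
The Poincar\'e and Caccioppoli inequalities give $T(r)\le C\anorm{\nabla u}{B_r}$ and $\anorm{\nabla u}{B_{r/2}}\le CT(r)$. Now iterate from the largest dyadic radius not exceeding $R$. This proves the proposition with
\[
W(r)=\exp\Big(C_2\sum_{\rho\text{ dyadic},\ \rho>r}e(\rho)\Big),
\]
which is bounded as required by \eqref{eq:sum}.
\end{proof}

\section{Differences along almost periods}\label{sec:diff}

We first remove the right-hand side. After dividing by a constant, we may assume $\|\nabla u\|_{L^2(B_1)}+\|G\|_{C^{k,\omega}}=\Lambda^{-1}$. Define
\begin{equation}\label{eq:absorb}
\tilde u=(u,x_1),\qquad\tilde A(\xi,\eta)=(A\xi+\eta_1G,\ \eta)\quad\text{for }\xi\in\R^{m\times d},\ \eta\in\R^d.
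\end{equation}
Then $\tilde u$ is $\tilde A_\lambda$-harmonic, $\tilde A$ satisfies \eqref{eq:ellipticity} with $2\Lambda$, and $\|\tilde A\|_{C^{k,\omega}}\le L+C$. So it suffices to prove \eqref{eq:main} and \eqref{eq:nonDini} for $G=0$.

\begin{lemma}\label{lem:double}
Assume \eqref{eq:ellipticity}. Let $u$ be $A_\lambda$-harmonic in $B_\rho$, where $1/2\le\rho\le1$. Let $0<\delta\le1/4$, $0<|h|\le\delta/2$ and $Z=\pi(h)$. Suppose that $w\ge|h|$ and $\|D_ZA\|_\infty\le L'w$. With $\kappa=\Lambda^{-1}(1+L')^{-1}$, put
\[
A^\sharp=\begin{pmatrix}A&0\\ \kappa w^{-1}D_ZA&A(\cdot+Z)\end{pmatrix},\qquad
u^\sharp=\begin{pmatrix}u\\ \kappa w^{-1}D_hu\end{pmatrix}.
\]
Then $A^\sharp$ satisfies \eqref{eq:ellipticity} with $2\Lambda$, $u^\sharp$ is $A^\sharp_\lambda$-harmonic in $B_{\rho-\delta/2}$, and
\[
\|\nabla u^\sharp\|_{L^2(B_{\rho-\delta})}\le C(d,m,\Lambda,\delta)\|\nabla u\|_{L^2(B_\rho)}.
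\]
\end{lemma}

\begin{proof}
The off-diagonal block has norm at most $\Lambda^{-1}$, which gives the ellipticity. As $\pi$ is a homomorphism,
\[
D_h(A_\lambda\nabla u)=(D_ZA)_\lambda\nabla u+(A(\cdot+Z))_\lambda\nabla D_hu,
\]
and this gives the equation. Subtract from $u$ its mean on $B_\rho$. Poincar\'e's inequality and the bound $\|D_hu\|_{L^2(B_{\rho-\delta/2})}\le|h|\,\|\nabla u\|_{L^2(B_\rho)}$ control $u^\sharp$ in $L^2(B_{\rho-\delta/2})$. Caccioppoli's inequality completes the proof.
\end{proof}

Given $h_0,\dots,h_k\in\R^d$, a modulus $\Omega$ and $J\subset\{0,\dots,k\}$, write
\begin{equation}\label{eq:weights}
w_0=\Omega(|h_0|_\lambda),\quad w_i=|h_i|_\lambda\ \ (1\le i\le k),\quad
w_J=\prod_{i\in J}w_i,\quad D_J=\prod_{i\in J}D_{h_i}.
\end{equation}
Empty products equal $1$.

\begin{proposition}\label{prop:diff}
Let $A$ be as in Theorem \ref{thm:main}, let $\Omega=\omega^*$ and $\delta=1/(8(k+1))$. If $u$ is $A_\lambda$-harmonic in $B_1$ and all $|h_i|\le\delta/2$, then
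\[
\|D_J\nabla u\|_{L^\infty(B_{3/4})}\le Cw_J\|\nabla u\|_{L^2(B_1)}\qquad\text{for every }J\subset\{0,\dots,k\},
\]
with $C$ as in Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
We may assume that all $h_i\ne0$. Note that $w_i\ge|h_i|$ for each $i$. For $j\ge1$ and a shortest representative of $Z$, the formula $D_ZH=\int_0^1Z\cdot\nabla H(\cdot+tZ)\dd t$ gives
\[
\|D_ZH\|_{C^{j-1,\omega}}\le C|Z|\,\|H\|_{C^{j,\omega}}.
\]
Apply Lemma \ref{lem:double} successively with $(h,w)=(h_1,w_1),\dots,(h_k,w_k)$, each time to the system just constructed. Each step costs one derivative of the coefficients. We arrive at a system whose coefficient $H$ satisfies $\|H\|_{C^{0,\omega}}\le C$.

For $Z=\pi(h_0)$ we have $\|D_ZH\|_\infty\le C\omega(|Z|)\le Cw_0$, and
\[
\Dini(D_ZH)\le C\sum_{n\ge0}\min\{\omega(2^{-n}),\omega(|Z|)\}\le C\omega^*(|Z|)=Cw_0 .
\]
Apply Lemma \ref{lem:double} once more, with $(h_0,w_0)$. The resulting coefficient $H^\sharp$ has ellipticity constant $2^{k+1}\Lambda$ and $\Dini(H^\sharp)\le C$.

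The resulting solution is defined in $B_{7/8}$, and its gradient has $L^2$ norm at most $C\|\nabla u\|_{L^2(B_1)}$. Its components are the functions $c_Jw_J^{-1}D_Ju$, one for each $J$, with $c_J\ge C^{-1}$. Apply Proposition \ref{prop:Lip} to it with $x_0\in B_{3/4}$ and $R=1/8$, and let $r\to0$.
\end{proof}

\section{Uniform Schauder estimates}\label{sec:ext}

The following trace theorem does not involve any equation.

\begin{proposition}\label{prop:trace}
Let $\Omega$ be a modulus, $k\ge0$ and $f\in L^\infty(\R^d)$. In the notation \eqref{eq:weights}, suppose that $\|D_Jf\|_\infty\le w_J$ for all $h_0,\dots,h_k\in\R^d$ and all $J$. Then $f=F_\lambda$ a.e.\ for some $F$ on $\X$ with $\|F\|_{C^{k,\Omega}}\le C(d,N,k)$.
\end{proposition}

\begin{proof}
The hypothesis for $J=\{0\}$ shows that $f$ has a continuous representative, which we use.

\emph{Step 1: interpolation on $\Z$.}
Fix $\psi\in C_c^\infty(-1,1)$ with $\sum_n\psi(t-n)=1$. For $\phi:\Z\to\R$, let $P_n$ be the polynomial of degree at most $k$ that agrees with $\phi$ at $n,\dots,n+k$. Put
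\[
\cI_1\phi(t)=\sum_n\psi(t-n)P_n(t).
\]
The operator $\cI_1$ is linear and commutes with integer translations. It reproduces polynomials of degree at most $k$, and $\cI_1\phi=\phi$ on $\Z$. Moreover,
\begin{equation}\label{eq:1d}
\|(\cI_1\phi)^{(j)}\|_\infty\le C\|D_1^j\phi\|_\infty\qquad(0\le j\le k+1).
\end{equation}
Indeed, on $[n,n+1]$ only the values $\phi(n),\dots,\phi(n+k+1)$ are used. Subtract from $\phi$ the polynomial of degree less than $j$ that matches the first $j$ of these values. This does not change $(\cI_1\phi)^{(j)}$, and the values that remain are bounded by $C\|D_1^j\phi\|_\infty$.

\emph{Step 2: coordinates.}
In $\R^{d+N}$ consider
\[
V=\{(x,\lambda x):x\in\R^d\},\qquad\Gamma=V+(\{0\}\times\Z^N).
\]
Since $\{0\}\times\R^N$ is complementary to $V$, the orthogonal projection $\mathcal L$ of $\{0\}\times\Z^N$ onto $V^\perp$ is a lattice of rank $N$, and $\Gamma=V\oplus\mathcal L$.

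Every lattice of rank $N$ has a basis $b_1,\dots,b_N$ with $\prod_i|b_i|\le2^{N(N-1)/4}\det\mathcal L$; see \cite[Section 1]{LLL82}. Put $\eps_i=|b_i|$. An orthonormal basis of $V$ and the unit vectors $b_i/\eps_i$ together have determinant at least $2^{-N(N-1)/4}$ in absolute value. They therefore define linear coordinates $(v,t)\in\R^d\times\R^N$ whose distortion is bounded in terms of $d$ and $N$ alone. In these coordinates,
\[
\Gamma=\R^d\times\eps_1\Z\times\dots\times\eps_N\Z .
\]

For a function $\phi$ on $\Gamma$, let $\cI\phi$ be obtained by applying $\cI_1$, dilated by $\eps_i$, in each variable $t_i$. Then $\cI\phi=\phi$ on $\Gamma$, and $\cI$ commutes with translations by elements of $\Gamma$. Using \eqref{eq:1d} in one variable at a time, we get
\begin{equation}\label{eq:tensor}
\|\partial_t^\beta\cI\phi\|_\infty\le C\prod_i\eps_i^{-\beta_i}\,\|D_{b_1}^{\beta_1}\cdots D_{b_N}^{\beta_N}\phi\|_\infty\qquad(|\beta|\le k+1).
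\end{equation}

\emph{Step 3: the extension.}
Define $\tilde f(x,\lambda x+z)=f(x)$ for $z\in\Z^N$, and let $F=\cI\tilde f$. Both functions are invariant under $\{0\}\times\Z^N\subset\Gamma$. So $F$ is a continuous function on $\X$, and $F_\lambda=f$.

If $\gamma=(h,\lambda h+z)\in\Gamma$, then $D_\gamma\tilde f$ corresponds to $D_hf$, and $|h|_\lambda\le|\gamma|$. Hence, for $j\le k$ and $\gamma_0,\dots,\gamma_j\in\Gamma$,
\[
\|D_{\gamma_1}\cdots D_{\gamma_j}\tilde f\|_\infty\le\prod_{i=1}^j|\gamma_i|,\qquad
\|D_{\gamma_0}D_{\gamma_1}\cdots D_{\gamma_j}\tilde f\|_\infty\le\Omega(|\gamma_0|)\prod_{i=1}^j|\gamma_i| .
\]
Let $H=\partial_v^\alpha\partial_t^\beta F$ with $|\alpha|+|\beta|\le k$, in the sense of distributions. Apply \eqref{eq:tensor} to the difference quotients in $v$, of order $\alpha$, of $\tilde f$ and of $D_\gamma\tilde f$, and let their step tend to zero. We obtain
\begin{equation}\label{eq:three}
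\|H\|_\infty\le C,\qquad\|D_\gamma H\|_\infty\le C\Omega(|\gamma|)\ \ (\gamma\in\Gamma),\qquad
\|\partial_{t_i}H\|_\infty\le C\frac{\Omega(\eps_i)}{\eps_i}.
\end{equation}
For the last bound we used \eqref{eq:tensor} with $\beta+e_i$ and took $\gamma_0=b_i$.

Finally let $Z\in\R^{d+N}$. Rounding its $t$-coordinates toward zero, write $Z=\gamma+\sum_i\delta_ib_i/\eps_i$, where $\gamma\in\Gamma$, $|\delta_i|\le\eps_i$ and $|\gamma|+\sum_i|\delta_i|\le C|Z|$. Concavity gives $|\delta_i|\Omega(\eps_i)/\eps_i\le\Omega(|\delta_i|)$. So \eqref{eq:three} implies $\|D_ZH\|_\infty\le C\Omega(|Z|)$. Thus every such $H$ is continuous, and $\|F\|_{C^{k,\Omega}}\le C$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{thm:main}]
By \eqref{eq:absorb}, assume $G=0$ and $\|\nabla u\|_{L^2(B_1)}=1$. Take $\zeta\in C_c^\infty(B_{5/8})$ equal to $1$ on $B_{1/2}$, and put $f=\zeta\nabla u$. With $\Omega=\omega^*$, we claim that $\|D_Jf\|_\infty\le Cw_J$ for all $h_0,\dots,h_k\in\R^d$.

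Let $\delta$ be as in Proposition \ref{prop:diff}. If $|h_i|>\delta/2$, then $w_i\ge\delta/2$, while $D_{h_i}$ has norm at most $2$ on $L^\infty$. Such indices can be removed from $J$. So we may assume that all $|h_i|\le\delta/2$.

By the discrete Leibniz rule, $D_Jf$ is a sum over $I\subset J$ of a translate of $D_I\zeta$ multiplied by $D_{J\setminus I}\nabla u$. The first factor is supported in $B_{3/4}$ and is bounded by $C\prod_{i\in I}|h_i|\le Cw_I$. The second is bounded there by $Cw_{J\setminus I}$, by Proposition \ref{prop:diff}. This proves the claim. Apply Proposition \ref{prop:trace} to each component of $f/C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (i) follows by applying the Arzel\`a--Ascoli theorem to the profiles of the $u_j$. For (ii), apply Theorem \ref{thm:main} to $R^{-1}u(Rx)$, with frequency matrix $R\lambda$. This gives $\nabla u(x)=F_R(x/R,\lambda x)$ in $B_{R/2}$. Along a suitable sequence $R\to\infty$, the $F_R$ converge locally uniformly to some $F_\infty$ with $\|F_\infty\|_{C^{k,\omega^*}}\le CS$. Take $F=F_\infty(0,\cdot)$.
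\end{proof}

\section{Analytic coefficients}\label{sec:analytic}

Here we work in frequency space, combining a conjugation in the style of Combes and Thomas \cite{CT73} with Ehrenpreis cutoff functions \cite[Section 1.4]{H90}. Write $a=A_\lambda$, and let $\|\cdot\|$ be the norm of $L^2(\R^d)$. Normalize $\int_{B_1}u=0$ and $\|\nabla u\|_{L^2(B_1)}=1$. We use the Fourier transform with kernel $e^{-2\pi i\xi\cdot x}$, and we set
\[
\langle\xi\rangle=\min_{n\in\Z^N}\big(|n|+|\xi-\lambda^Tn|\big),\qquad\Sigma(\rho)=\{\xi\in\R^d:\langle\xi\rangle\le\rho\}.
\]
The function $\langle\cdot\rangle$ is even and subadditive, with $\langle\xi\rangle\le|\xi|$ and $\langle\lambda^Tn\rangle\le|n|$.

\begin{lemma}\label{lem:band}
There are $K_1,C$, independent of $\lambda$, such that for each integer $M\ge1$ there is $f_M\in L^2(\R^d)$ with Fourier support in $\Sigma(K_1M)$ and
\[
\|f_M\|\le CM,\qquad\|f_M-\nabla u\|_{L^2(B_{3/4})}\le CMe^{-M}.
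\]
\end{lemma}

\begin{proof}
For $K\ge1$, let $V$ denote both the function
\[
V(\xi)=\min\Big\{e,\ \max\Big\{1,\frac{\langle\xi\rangle}{KM}\Big\}\Big\}
\]
and the associated Fourier multiplier. A shift of $\xi$ by $\lambda^Tn$ changes $\log V$ by at most $|n|/(KM)$. Expanding $A$ in its Fourier series, we find for $0\le j\le M$
\begin{equation}\label{eq:conj}
\|V^jaV^{-j}-a\|_{L^2\to L^2}\le\sum_n|\widehat A(n)|(e^{|n|/K}-1)\le\frac1{2\Lambda},
\end{equation}
provided $K\ge K_0(N,\Lambda,L,\tau)$. The constants $C$ below do not depend on $K$. Wherever $V(\xi)>1$ we have $V(\xi)\le|\xi|/(KM)$. Therefore
\begin{equation}\label{eq:gain}
\|V^jg\|\le\|g\|+(KM)^{-1}\|V^{j-1}\nabla g\|\qquad(j\ge1,\ g\in H^1(\R^d)).
\end{equation}

Convolve the indicator of $B_{7/8}$ with $2M+1$ mollifiers of radius $1/(32M)$. This gives $\zeta\in C_c^\infty(B_1)$, equal to $1$ on $B_{3/4}$, such that the functions $\zeta_\beta=(C_0M)^{-|\beta|}\partial^\beta\zeta$ satisfy $|\zeta_\beta|\le1$ for $|\beta|\le2M+1$, with $C_0=C_0(d)$. Put
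\[
q_j=M^{-1}\max_{|\beta|\le2(M-j)}\|V^j\nabla(\zeta_\beta u)\|\qquad(0\le j\le M).
\]
Then $q_0\le C$.

Let $1\le j\le M$ and $\eta=\zeta_\beta$ with $|\beta|\le2(M-j)$. Put $\phi=\eta u$ and $y=M^{-1}\|V^j\nabla\phi\|$. For every $\varphi\in H^1(\R^d;\R^m)$, the equation gives
\[
\int\nabla\varphi\cdot a\nabla\phi=\int\nabla\varphi\cdot a(u\otimes\nabla\eta)-\int(\varphi\otimes\nabla\eta)\cdot a\nabla u .
\]
Take $\varphi=V^{2j}\phi$. In the last integral write $\partial_i\eta\,\nabla u=\nabla(u\,\partial_i\eta)-u\otimes\nabla\partial_i\eta$, and split $V^{2j}=V^{j+1}V^{j-1}$. By \eqref{eq:conj},
\begin{align*}
\|V^j\nabla\phi\|^2&\le C\|V^j\nabla\phi\|\,\|V^j(u\otimes\nabla\eta)\|\\
&\quad+C\|V^{j+1}\phi\|\big(\|V^{j-1}\nabla(u\otimes\nabla\eta)\|+\|V^{j-1}(u\otimes\nabla^2\eta)\|\big).
\end{align*}
By \eqref{eq:gain} and $V\ge1$,
\begin{gather*}
\|V^j(u\otimes\nabla\eta)\|\le CM(1+q_{j-1}/K),\qquad\|V^{j+1}\phi\|\le C+y/K,\\
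\|V^{j-1}\nabla(u\otimes\nabla\eta)\|+\|V^{j-1}(u\otimes\nabla^2\eta)\|\le CM^2(1+q_{j-1}).
\end{gather*}
Hence $y^2\le C_1y(1+q_{j-1}/K)+C_1(1+q_{j-1})$.

Choose $B\ge1$, independent of $M$, with $B\ge q_0$ and $B\ge2C_1+\sqrt{2C_1B}$. Fix $K=\max\{K_0,B\}$. Then $q_{j-1}\le B$ implies $q_j\le B$, and so $\|V^M\nabla(\zeta u)\|\le BM$. Since $V=e$ outside $\Sigma(3KM)$, we may take $K_1=3K$ and let $f_M$ be the Fourier projection of $\nabla(\zeta u)$ onto $\Sigma(K_1M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Put $f_0=0$ and $g_M=f_M-f_{M-1}$. Then $\nabla u=\sum_{M\ge1}g_M$ in $L^2(B_{3/4})$, the Fourier support of $g_M$ lies in $\Sigma(K_1M)$, and
\begin{equation}\label{eq:gM}
\|g_M\|\le CM,\qquad\|g_M\|_{L^2(B_{3/4})}\le CMe^{-M}.
\end{equation}
Define
\[
\sigma(z)=\prod_{i=1}^d\frac{\sin(4\pi\sqrt d\,z_i)}{4\pi\sqrt d\,z_i},\qquad
\sigma_0(x)=\prod_{i=1}^d\min\Big\{1,\frac1{4\pi\sqrt d\,|x_i|}\Big\}.
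\]
The Fourier transform of $\sigma^M$ is a probability density supported in $\{|\xi|\le2dM\}$. Also $|\sigma(z)|\le e^{C|\im z|}\sigma_0(\re z)$, $\sigma_0\in L^2(\R^d)$, and $\sigma_0\le e^{-1}$ outside $B_{1/4}$.

Let $K_2=K_1+2d$. Partition $\Sigma(K_2M)$ into measurable sets $S_n\subset\{|\xi-\lambda^Tn|\le K_2M\}$, indexed by $|n|\le K_2M$. Set
\begin{align*}
\Theta_M(z,Y)&=\sigma(z)^M\sum_ne^{2\pi in\cdot Y}\int_{S_n}e^{2\pi i(\xi-\lambda^Tn)\cdot z}\dd\xi,\\
F_M(z,Y)&=\int_{\R^d}g_M(y)\,\Theta_M(z-y,Y-\lambda y)\dd y .
\end{align*}
The Fourier transform of $x\mapsto\Theta_M(x,\lambda x)$ is $\widehat{\sigma^M}*\mathbf 1_{\Sigma(K_2M)}$, which equals $1$ on $\Sigma(K_1M)$. Hence $F_M(x,\lambda x)=g_M(x)$.

For $|\im z|,|\im Y|<\tau'$ we have
\[
|\Theta_M(z,Y)|\le CM^{d+N}e^{C\tau'M}\sigma_0(\re z)^M .
\]
In particular $F_M$ is holomorphic. Let also $|\re z|<1/2$. In the integral defining $F_M$, use $\sigma_0^M\le\sigma_0$ for $y\in B_{3/4}$ and $\sigma_0^M\le e^{1-M}\sigma_0$ for the other $y$. By \eqref{eq:gM} and the Cauchy--Schwarz inequality,
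\[
|F_M(z,Y)|\le CM^{d+N+1}e^{(C\tau'-1)M}.
\]
Choose $\tau'$ with $C\tau'\le1/2$. Then $F=\sum_MF_M$ has the required properties.
\end{proof}

\section{Coefficients without the Dini condition}\label{sec:nonDini}

We compare $A$ with a mollification, by a stopping-time argument of the kind used in \cite{CP98,SWW24}. The quotient in Proposition \ref{prop:Lip} allows us to pay the factor $W$ once, rather than at every stopping cube.

\begin{proof}[Proof of the estimate in Theorem \ref{thm:nonDini}]
By \eqref{eq:absorb}, assume $G=0$. Let $A^t$ be a mollification of $A$ on $\X$ at scale $t$, with a nonnegative kernel. It satisfies \eqref{eq:ellipticity}, and
\[
\|A-A^t\|_\infty\le\eps:=L\omega(t),\qquad\omega_{A^t}(s)\le C\min\{\omega(s),\omega(t)s/t\}.
\]
Thus Proposition \ref{prop:Lip} applies to $a=A^t_\lambda$, with
\begin{equation}\label{eq:W0}
W\le W_0:=C\exp\Big(C\int_t^1\omega(s)\,\frac{\dd s}s\Big).
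\end{equation}

For a cube $Q$ of side $l$, let $B_Q$ be the concentric ball of radius $\sqrt d\,l$. Write $\|H\|_Q=\anorm H{B_Q}$ and $W_Q=W(\sqrt d\,l)$. Cover $B_{1/2}$ by $C(d)$ cubes $Q_0$ with $B_{Q_0}\subset B_1$, and fix one of them. All cubes below are dyadic subcubes of $Q_0$.

If $Q'\subset Q$, then $B_{Q'}\subset B_Q$. Moreover $B_Q$ contains the ball of radius $\sqrt d\,l/2$ about the center of $Q'$. Since $W$ is nonincreasing, every $a$-harmonic $v$ in $B_Q$ satisfies
\begin{equation}\label{eq:cubeLip}
\|\nabla v\|_{Q'}\le C\frac{W_{Q'}}{W_Q}\|\nabla v\|_Q .
\end{equation}

Let $v_Q$ be the $a$-harmonic replacement of $u$ in $B_Q$, and put $\phi_Q=u-v_Q$. The energy estimate gives $\|\nabla\phi_Q\|_Q\le\Lambda\eps\|\nabla u\|_Q$. The \emph{children} of $Q$ are the maximal cubes $Q'\subset Q$ with $\|\nabla\phi_Q\|_{Q'}>K\|\nabla\phi_Q\|_Q$. By the weak type $(1,1)$ maximal inequality, we can fix $K=K(d)\ge1$ so that they cover at most half of $Q$. By maximality,
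\begin{equation}\label{eq:stop}
\|\nabla\phi_Q\|_{Q'}\le C\eps\|\nabla u\|_Q
\end{equation}
whenever $Q'\subset Q$ is a child of $Q$ or is contained in no child of $Q$.

Let $Q_0\supset Q_1\supset\dots\supset Q_j$ be a chain in which each cube is a child of the previous one. Let $Q\subset Q_j$ be a child of $Q_j$, or be contained in no child of $Q_j$. On $B_Q$,
\[
u=v_{Q_0}+\sum_{i<j}(v_{Q_{i+1}}-v_{Q_i})+\phi_{Q_j}.
\]
The function $v_{Q_{i+1}}-v_{Q_i}$ is the $a$-harmonic replacement of $\phi_{Q_i}$ in $B_{Q_{i+1}}$. By \eqref{eq:stop},
\[
\|\nabla(v_{Q_{i+1}}-v_{Q_i})\|_{Q_{i+1}}\le C\eps\|\nabla u\|_{Q_i}.
\]
Put $y(Q)=\|\nabla u\|_Q/W_Q$. Using \eqref{eq:cubeLip}, \eqref{eq:stop} and $W_{Q_i}\le W_{Q_{i+1}}\le W_Q$, we get
\[
y(Q)\le C_1y(Q_0)+C_1\eps\sum_{i=0}^jy(Q_i)
\]
with $C_1\ge1$. Induction on $j$ gives $y(Q)\le C_1(1+C_1\eps)^{j+1}y(Q_0)$.

The descendants of $Q_0$ of generation $n$ have total measure at most $2^{-n}|Q_0|$. Outside their union, Lebesgue's differentiation theorem yields
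\[
|\nabla u|\le C_1W_0(1+C_1\eps)^n\|\nabla u\|_{Q_0}\qquad\text{a.e.\ in }Q_0 .
\]
Choose $n\le C+\log_2(1/t)$ so that the exceptional sets of all the cubes $Q_0$ have total measure at most $t$. Since $\omega(t)\log(1/t)\le\int_t^1\omega(s)\,\frac{\dd s}s$, the estimate \eqref{eq:nonDini} follows from \eqref{eq:W0}.
\end{proof}

\section{Optimality}\label{sec:optimal}

It suffices to give scalar examples in the plane, with $z=x_1+ix_2$. For $d\ge3$ we add an identity block to $A$ and let $u$ be independent of the other variables.

We use the classical correspondence with the Beltrami equation \cite[Chapter 16]{AIM09}. Suppose that $\Psi\in H^1$ satisfies $\bar\partial\Psi=\nu\,\partial\Psi$ with $|\nu|\le1/2$, and let
\[
\mathcal M(\nu)=\frac1{1-|\nu|^2}\begin{pmatrix}|1-\nu|^2&-2\im\nu\\-2\im\nu&|1+\nu|^2\end{pmatrix}.
\]
Then $u=\re\Psi$ satisfies $\mathcal M(\nu)\nabla u=(\partial_2\im\Psi,-\partial_1\im\Psi)$, so $u$ is $\mathcal M(\nu)$-harmonic. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$.

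\begin{proposition}\label{prop:optimal}
Let $N\ge3$ and $k\ge0$, let $\omega$ satisfy the Dini condition, and let $\Omega$ be a modulus. Suppose that \eqref{eq:main} holds with $\Omega$ in place of $\omega^*$ and with one constant $C$, for all $\lambda$, for $m=1$, $G=0$, and for all symmetric $A=A(Y)$ with $\|A-I\|_{C^{k,\omega}}\le1/2$. Then $\omega^*\le C'\Omega$ for some constant $C'$.
\end{proposition}

\begin{proof}
We may take $N=3$. Below, $c_0>0$ is a small constant depending only on $k$ and $\omega$.

\emph{The logarithmic term.}
Let $n$ be a large integer, $J=\lfloor\log_2n\rfloor$ and $\delta=c_0n^{-k}\omega(1/n)$. Let $g$ be the $\Z^2$-periodic function given on $[-\frac12,\frac12]^2$ by
\[
g(z)=z\sum_{j=2}^J\chi(2^j|z|).
\]
At each point, at most two terms contribute to $\bar\partial g$. Hence, for $i\ge0$,
\[
|\nabla^ig|+|\nabla^i\bar\partial g|\le C_in^i,\qquad|\nabla^i\partial g|\le C_in^i\log n .
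\]
Put
\[
\Psi=z+\frac\delta n\cos(\pi nx_1)\,g(nz),\qquad\lambda x=(nx_1,\ nx_2,\ x_1/2).
\]
Then $\partial\Psi=1+\delta P(\lambda x)$ and $\bar\partial\Psi=\delta Q(\lambda x)$, where
\begin{align*}
P(Y)&=\cos(2\pi nY_3)\,\partial g(Y_1,Y_2)-\tfrac\pi2\sin(2\pi nY_3)\,g(Y_1,Y_2),\\
Q(Y)&=\cos(2\pi nY_3)\,\bar\partial g(Y_1,Y_2)-\tfrac\pi2\sin(2\pi nY_3)\,g(Y_1,Y_2).
\end{align*}
Since $\delta\log n\le c_0\omega^*(1)$ is small, $A=\mathcal M(\delta Q/(1+\delta P))$ satisfies $|\nabla^i(A-I)|\le C\delta n^i$ on $\T^3$ for $i\le k+1$. So $\nabla^kA$ has modulus of continuity
\[
Cc_0\,\omega(1/n)\min\{1,ns\}\le Cc_0\,\omega(s),
\]
and $\|A-I\|_{C^{k,\omega}}\le1/2$. The function $u=\re\Psi$ is $A(\lambda x)$-harmonic, with $|\nabla u|\le C$.

Let $h=e_1/n$, so that $|h|_\lambda\le2/n$. We have $\partial_1u(jh)=1+(-1)^j\delta(J-1)$ for $j\in\Z$. Therefore
\[
2^{k+1}\delta(J-1)=|D_h^{k+1}\partial_1u(0)|\le C\|F\|_{C^{k,\Omega}}\,n^{-k}\Omega(1/n).
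\]
By monotonicity and concavity, this gives
\begin{equation}\label{eq:lower1}
\omega(s)\log(1/s)\le C\Omega(s)\qquad\text{for small }s.
\end{equation}

\emph{The integral term.}
This is the classical example. Put
\[
\ell(r)=\sum_{j\ge2}\omega(2^{-j})\chi(2^jr),\qquad\Psi=z+c_0z^{k+1}\ell(|z|).
\]
Then $\ell$ is bounded, and $|\ell^{(i)}(r)|\le C_ir^{-i}\omega(r)$ for $i\ge1$. So $a=\mathcal M(\bar\partial\Psi/\partial\Psi)$ equals $I$ outside $B_{1/4}$, and
\[
|\nabla^i(a-I)|\le Cc_0|z|^{k-i}\omega(|z|)\qquad(i\le k+1).
\]
It follows that $\|a-I\|_{C^{k,\omega}}\le Cc_0$. Periodizing, we may write $a=A(\lambda x)$ in $B_1$ with $\lambda x=(x_1/2,x_2/2,0)$. By assumption, $\partial_1^{k+1}u$ then has modulus $C\Omega$ in $B_{1/2}$. On the other hand, for $0<s\le1/4$,
\[
\partial_1^{k+1}u(0,0)-\partial_1^{k+1}u(s,0)=c_0(k+1)!\,\big(\ell(0)-\ell(s)\big)+O(\omega(s)),
\]
and $\ell(0)-\ell(s)\ge\sum_{2^{-j}\le s}\omega(2^{-j})\ge\frac12\int_0^s\omega(\rho)\,\frac{\dd\rho}\rho$. Together with \eqref{eq:lower1} and \eqref{eq:omegastar}, this proves the proposition.
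\end{proof}

Proposition \ref{prop:optimal} completes the proof of Theorem \ref{thm:main}. In its first example $u-x_1$ is periodic, so it is a corrector. The logarithm is therefore needed in Corollary \ref{cor:main}(ii) as well.

\begin{proof}[Optimality in Theorem \ref{thm:nonDini}]
For any normalized modulus $\omega$, let
\[
\Psi=z\,e^{\phi(|z|)},\qquad\phi(r)=\frac12\int_r^1\omega(s)\,\frac{\dd s}s .
\]
Since $e^{\phi(r)}\le r^{-1/2}$ for $r\le1$, we have $\Psi\in H^1(B_1)$. A computation gives
\[
\nu=\frac{\bar\partial\Psi}{\partial\Psi}=-\frac{\omega(|z|)}{4-\omega(|z|)}\,\frac z{\bar z},\qquad
|\nabla\re\Psi|\ge|\partial\Psi|-|\bar\partial\Psi|\ge\tfrac12e^{\phi(|z|)}.
\]
By concavity of $\omega$, the $C^{0,\omega}$ norm of $\mathcal M(\nu)$ is bounded by an absolute constant. We take this matrix as $A$, depending only on $x$. If $N\ge2$, we may instead cut off $\nu$ outside $B_1$ and periodize, so that $A$ depends only on $Y$.

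For small $t$ and a suitable $C=C(d)$, the set $\{x\in B_{1/2}:|z|<C\sqrt t\}$ has measure greater than $t$. Since $\omega$ is nondecreasing, on this set $u=\re\Psi$ satisfies
\[
|\nabla u|\ge c\exp\Big(\frac12\int_{\sqrt t}^1\omega(s)\,\frac{\dd s}s\Big)\ge c\exp\Big(\frac14\int_t^1\omega(s)\,\frac{\dd s}s\Big).
\]
This matches \eqref{eq:nonDini}. In particular, $\nabla u$ is unbounded whenever the Dini condition fails, so that condition cannot be dropped from Theorem \ref{thm:main}.
\end{proof}

\end{document}
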